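\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\bS}{\overline\Sigma}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\m}{\mathfrak m}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\title{On overdetermined problems for the fractional laplacian\\ in convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve Serrin's overdetermined problem for the fractional powers of the Neumann laplacian of a convex cone. For all $0<s<1$, all $n\ge2$ and a general nonlinearity, a domain carrying a positive solution with constant fractional normal derivative is a spherical sector centered at a vertex. We also show that positive solutions in such sectors are radial. The cone needs neither smoothness nor symmetry. The proof combines an exact formula for a shape derivative with a heat kernel inequality, which takes the place of the moving plane method.
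\end{abstract}

\section{Introduction}

The subject of this article is the symmetry of solutions to nonlocal equations set in a cone. Let $n\ge2$ and $0<s<1$, let $\Si\subset\R^n$ be an open convex cone, and let $L=(-\Delta)^s$ be the spectral power of the Neumann laplacian of $\Si$. We consider the system
\begin{equation}\label{EL}
\begin{aligned}
Lu=f(u),\quad u>0\quad&\text{in }\Om,\\
u=0\quad&\text{in }\Si\setminus\Om,
\end{aligned}
\end{equation}
where $\Om$ is a bounded open subset of $\Si$ and $f$ is locally Lipschitz on $[0,\infty)$. For $\Si=\R^n$, $L$ is the usual fractional laplacian. In general, it is the Dirichlet-to-Neumann operator of a weighted equation in $\Si\times(0,\infty)$ with insulated lateral walls (see \cite{SV} for this description in bounded domains). Let $\Gamma=\pa\Om\cap\Si$ be the free part of the boundary, $\nu$ its outward normal, and $d=\dist(\cdot,\Gamma)$. We ask for which $\Om$ the fractional normal derivative
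$$
\pa^s_\nu u(x):=\lim_{y\to x,\ y\in\Om}\frac{u(y)}{d(y)^s},\qquad x\in\Gamma,
$$
can be constant.

\medskip
The question comes from shape optimization. In $\R^n$, when the boundary moves with normal velocity $V$, the variation of the energy is proportional to $\int(\pa^s_\nu u)^2V\,d\sigma$, see \cite{DGV,DFW}. Thus $\pa_\nu^su$ is constant on the shapes that are critical at fixed volume. Call $x_0$ a \emph{vertex} if $\Si+x_0=\Si$, and call \emph{sector} a set $\Si\cap B_R(x_0)$ where $x_0$ is a vertex. Sectors solve the relative isoperimetric problem in $\Si$ \cite{LP}, and one expects them to be the only critical shapes.

\medskip
For $s=1$ and $f=1$, the problem was solved by Serrin \cite{Se} and Weinberger \cite{We} in $\R^n$, and by Pacella and Tralli \cite{PT} in smooth convex cones. The solution is then the torsion function $w$:
\begin{equation}\label{torsion}
-\Delta w=1\ \text{ in }\Om,\qquad w=0\ \text{ on }\Gamma,\qquad \pa_Nw=0\ \text{ on }\pa\Om\setminus\overline\Gamma,
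\end{equation}
with $N$ the outward normal to $\pa\Si$. Serrin's moving planes are not adapted to a general cone, which no reflection preserves. One follows instead Weinberger's argument, which has two parts:
\begin{enumerate}
\item The function $|\na w|^2+\frac2nw$ is subharmonic, and convexity gives a sign to its normal derivative on $\pa\Si$. So it is bounded by its constant value on $\Gamma$.
\item The Pohozaev identity shows that this bound is an equality, which forces $D^2w=-I/n$.
\end{enumerate}
The first part is a pointwise computation, tied to the laplacian and to a constant right-hand side. Our purpose is to find an integral substitute for it, valid for \eqref{EL}.

\medskip
Throughout the paper we assume that $\Om=D\cap\Si\ne\emptyset$, where $D\subset\R^n$ is a bounded open set of class $\mathcal C^1$, and that the junction
$$Z:=\pa D\cap\pa\Si$$
has finite $\mathcal H^{n-2}$ measure. We assume neither that $\Om$ is connected, nor anything on the contact angle. A \emph{solution} of \eqref{EL} is a bounded weak solution, see paragraph \ref{ssec:reg}. We denote by $\omega$ the flux of the classical torsion function \eqref{torsion} through $\Gamma$. It is a nonnegative measure of mass $|\Om|$, equal to $|\na w|\,d\sigma$ if $\Gamma$ is smooth, see paragraph \ref{ssec:torsion}.

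We first show that the shape derivative in the direction $V=n|\na w|-x\cdot\nu$ has a sign. This is the velocity of a Hele-Shaw flow, rescaled so as to preserve the volume.

\begin{theorem}\label{thm:sign}
Let $u$ be a solution of \eqref{EL}. Assume that $\pa_\nu^su$ exists at every point of $\Gamma$, and that
\begin{equation}\label{twosided}
C^{-1}d^s\le u\le C\,d^s\quad\text{in }\Om
\end{equation}
for some $C>0$. Then
$$
\D(u):=n\int_\Gamma(\pa_\nu^su)^2\,d\omega-\int_\Gamma(\pa_\nu^su)^2\,x\cdot\nu\,d\sigma\ \ge\ 0 .
$$
Equality holds if and only if $\Om$ is a sector $\Si\cap B_R(x_0)$ and $u$ is a nonincreasing function of $|x-x_0|$.
\end{theorem}

The answer to our question follows.

\begin{theorem}\label{thm:serrin}
Assume that $f(0)\ge0$, and that \eqref{EL} has a solution such that
\begin{equation}\label{over}
\frac{u(x)}{d(x)^s}\to c_0>0\quad\text{as }d(x)\to0,\ x\in\Om .
\end{equation}
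Then $\Om$ is a sector $\Si\cap B_R(x_0)$, and $u$ is a nonincreasing function of $|x-x_0|$.
\end{theorem}

Conversely, for $f=1$, every sector carries a solution of \eqref{EL}, \eqref{over}, see \eqref{getoor}. Theorem \ref{thm:sign} also yields a result of Gidas--Ni--Nirenberg type, in which nothing is assumed on the boundary behavior of $u$.

\begin{corollary}\label{cor:gnn}
Assume that $f(0)\ge0$ and $\Om=\Si\cap B_R(0)$. Then every solution of \eqref{EL} is a nonincreasing function of $|x|$.
\end{corollary}

Some comments are in order. Theorem \ref{thm:serrin} is more rigid than its local counterpart. For $s=1$, a ball contained in $\Si$, or a half-ball resting on a flat part of $\pa\Si$, solves the overdetermined problem. For $s<1$, the solution feels the whole cone, and the center must be a vertex. The bound $u\le Cd^s$ contained in \eqref{over} plays the role of the assumption $w\in W^{1,\infty}\cap W^{2,2}$ made in \cite{PT}. Note also that $\Si$ may have edges and corners of any kind.

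Behind Theorem \ref{thm:sign} is an identity, which expresses $\D(u)$ as an integral over all pairs of superlevel sets of $u$. The nonlinearity does not appear in it. Each pair contributes a quantity built from the heat kernel and from the torsion functions of the two sets, and we bound this quantity from below by a series of squares.

\medskip
Let us now review the related literature. In $\R^n$, the fractional Serrin problem was solved by Dalibard and G\'erard-Varet \cite{DGV} for $n=2$, $s=1/2$, $f=1$, and by Fall and Jarohs \cite{FJ} in general; a quantitative version is in \cite{DPTV}. These works use moving planes. To our knowledge, no nonlocal result was available for cones that cannot be unfolded onto $\R^n$ by reflections. For local operators, the theorem of \cite{PT} was extended to quasilinear equations in \cite{CR}, and it fails in some nonconvex cones \cite{IPW}. The radial symmetry of positive solutions in a sector is a question that goes back to Berestycki and Pacella \cite{BP}, and is raised again in the introduction of \cite{PT}. We refer to \cite{BP,Yao} for planar results, and to \cite{DPV} for results under structural conditions on the equation. Corollary \ref{cor:gnn} answers its fractional version in all dimensions.

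Several ingredients of our proof have a history. Brock and Henrot \cite{BH} obtained Serrin's theorem by differentiating the energy along a continuous symmetrization. G\'omez-Serrano, Park, Shi and Yao \cite{GPSY} deformed planar sets by means of their torsion functions, in order to study the logarithmic energy of steady Euler flows. The recovery of $(\pa_\nu^su)^2$ from the commutator of the operator with a cut-off is a technique of \cite{DGV}; the same boundary term appears in the Pohozaev identity of \cite{RS2}. Finally, Lemma \ref{lem:bochner} below extends the Li--Yau inequality \cite{LY}, and is proved by the semigroup interpolation of Bakry and Ledoux \cite{BL}.

\medskip
The paper is organized as follows. Section \ref{sec:prelim} gathers facts on the heat kernel, on torsion functions, and on the regularity of solutions. In Section \ref{sec:shape} we prove the identity for $\D(u)$, and deduce our results from the inequality for pairs of sets. This inequality is proved in Section \ref{sec:heat}.

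\section{Preliminaries}\label{sec:prelim}

\subsection{Reminders on the Neumann heat kernel}

Let $P_\tau=e^{\tau\Delta}$ be the Neumann heat semigroup of $\Si$, $p_\tau(x,y)$ its kernel, and $\langle\cdot,\cdot\rangle$ the scalar product of $L^2(\Si)$. Since $x+\Si\subset\Si$, the measure of $B_r(x)\cap\Si$ is comparable to $r^n$ for all $x\in\bS$. The kernel is symmetric, continuous up to the boundary, satisfies $P_\tau1=1$, and
\begin{equation}\label{gauss}
p_\tau\ge C^{-1}\tau^{-n/2}e^{-C|x-y|^2/\tau},\qquad
p_\tau+\sqrt\tau\,|\na_xp_\tau|+\tau|\pa_\tau p_\tau|\le C\tau^{-n/2}e^{-|x-y|^2/(C\tau)} .
\end{equation}
These are the Li--Yau bounds. In the present generality, see \cite{JLZ} for $p_\tau$ and $\na_xp_\tau$ (a closed convex set with nonempty interior is an $RCD^*(0,n)$ space), and \cite{Da} for $\pa_\tau p_\tau$.

Let $c_s>0$ be such that $\lambda^s=c_s\int_0^\infty(1-e^{-\lambda\tau})\tau^{-1-s}d\tau$. The bilinear form of $L$ is
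$$
\E(u,\phi)=\frac12\iint_{\Si\times\Si}(u(x)-u(y))(\phi(x)-\phi(y))J(x,y)\,dx\,dy,\qquad J=c_s\int_0^\infty p_\tau\,\frac{d\tau}{\tau^{1+s}} .
$$
It is continuous on $H^1(\Si)$. By \eqref{gauss}, $J$ is comparable to the kernel $J^0=c_{n,s}|x-y|^{-n-2s}$ of the whole space. Moreover,
\begin{equation}\label{local}
J-J^0\ \text{ is bounded on }F\times\Si,\ \text{ for every compact set }F\subset\Si .
\end{equation}
Indeed, let $p^0_\tau$ be the Gaussian kernel, $0<r<\dist(F,\pa\Si)$ and $x\in F$. The function $(p_\tau-p^0_\tau)(x,\cdot)$ is $O(\tau)$ outside $B_r(x)$, and solves the heat equation in $B_r(x)$ with zero initial data. By the maximum principle, it is $O(\min(\tau,1))$ everywhere.

On radial functions, $P_\tau$ acts like the heat semigroup of $\R^n$, because $x\cdot N=0$. Hence Getoor's formula \cite{Ge} remains valid: for some $\gamma_{n,s}>0$,
\begin{equation}\label{getoor}
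\psi_R:=\gamma_{n,s}(R^2-|x|^2)_+^s\quad\text{solves}\quad L\psi_R=1\ \text{ in }\Si\cap B_R(0).
\end{equation}

\subsection{The Dirichlet problem for $L$. Regularity properties}\label{ssec:reg}

Let $X_\Om$ be the space of $\phi\in L^2(\Si)$ such that $\E(\phi,\phi)<\infty$ and $\phi=0$ a.e.\ outside $\Om$. A solution of \eqref{EL} is a bounded $u\in X_\Om$, positive a.e.\ in $\Om$, such that $\E(u,\phi)=\int f(u)\phi$ for all $\phi\in X_\Om$.

Set $\widehat\Om=\overline\Om\setminus\overline\Gamma$. For $x\in\widehat\Om$, the convex set $B_{d(x)}(x)\cap\Si$ meets $\Om$ but not $\Gamma$, so it lies in $\Om$. In particular $\widehat\Om$ is relatively open in $\bS$. We need estimates that hold up to $\pa\Si$.

\begin{proposition}\label{prop:reg}
Let $u$ be a solution of \eqref{EL} with $u\le Cd^s$. Then $|\na u|\le Cd^{s-1}$ in $\Om$, so that $u^{1/s}$ is Lipschitz on $\bS$. Moreover
\begin{equation}\label{pointwise}
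c_s\int_0^\infty(u-P_\tau u)(x)\,\frac{d\tau}{\tau^{1+s}}=f(u(x))\qquad\text{for all }x\in\widehat\Om,
\end{equation}
and the integral converges absolutely, uniformly on compact subsets of $\widehat\Om$.
\end{proposition}

\begin{proof}
\emph{Step 1: $Lu$ is a measure.} Let $g=f(u)\one_\Om$. Let $\phi\ge0$ be Lipschitz with bounded support, and $\psi=(\phi-ju)_+$, $j\ge1$. From $\E(\phi-ju,\psi)\ge\E(\psi,\psi)$ we get
$$j\,\E(u,\psi)\le\E(\phi,\psi)-\E(\psi,\psi)\le\tfrac14\E(\phi,\phi).$$
As $\phi-\psi=\min(\phi,ju)$ is a test function,
\begin{equation}\label{kato}
\E(u,\phi)\le\int g\min(\phi,ju)+\frac{\E(\phi,\phi)}{4j}\ \xrightarrow[j\to\infty]{}\ \int g\,\phi .
\end{equation}
So $\int g\phi-\E(u,\phi)=\int\phi\,d\m$ for a nonnegative Radon measure $\m$ on $\bS$, which vanishes on $\widehat\Om$. By truncation, this extends to $\phi=p_t(x,\cdot)$:
$$
\ell_t:=LP_tu=P_tg-M_t,\qquad M_t(x):=\int p_t(x,y)\,d\m(y).
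$$

Fix $x\in\Om$. Since $u(y)\le C(d(x)+|x-y|)^s$, \eqref{gauss} gives $|\pa_tP_tu(x)|\le Ct^{s/2-1}$ for $t\ge d(x)^2$. For these $t$,
$$
|\ell_t(x)|\le c_s\int_0^\infty|P_tu-P_{t+\tau}u|(x)\frac{d\tau}{\tau^{1+s}}\le C\int_0^\infty\min(\tau t^{s/2-1},\tau^{s/2})\frac{d\tau}{\tau^{1+s}}\le Ct^{-s/2}.
$$
Also $|P_tg|\le C\min(1,t^{-n/2})\le Ct^{-s/2}$. Taking $t=\rho^2$ and using the lower bound in \eqref{gauss}, we find $\m(B_\rho(x))\le C\rho^{n-s}$ for $\rho\ge d(x)$, while $\m(B_{d(x)}(x))=0$. Therefore
\begin{equation}\label{Mt}
\begin{aligned}
\int_0^1t^{s-1}|\na M_t(x)|\,dt&\le C\int|x-y|^{2s-n-1}d\m(y)\le Cd(x)^{s-1},\\
|\pa_tM_t(x)|&\le C\int|x-y|^{-n-2}d\m(y)\le Cd(x)^{-2-s}.
\end{aligned}
\end{equation}

\emph{Step 2: the gradient bound.} By the spectral theorem, there is $c'_s>0$ such that
\begin{equation}\label{repr}
u=c_s'\int_0^1t^{s-1}\ell_t\,dt+u^\sharp,\qquad u^\sharp\in P_{1/2}\big(L^2(\Si)\big).
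\end{equation}
Both $\na u^\sharp$ and $\Delta u^\sharp$ are bounded. For $\beta\in[0,1]$, consider the property
\begin{equation}\tag{$H_\beta$}
|g(y)-g(x)|\le C\big(|x-y|/d(x)\big)^\beta\qquad(x\in\Om,\ y\in\Si).
\end{equation}
As $g$ is bounded, $(H_0)$ holds, and $(H_\beta)$ implies $(H_{\beta'})$ for $\beta'<\beta$. By \eqref{gauss} and $P_t1=1$, $(H_\beta)$ also implies
\begin{equation}\label{Ptg}
|P_tg-g|+\sqrt t\,|\na P_tg|+t|\pa_tP_tg|\le C(\sqrt t/d)^\beta\quad\text{in }\Om .
\end{equation}
Assume $(H_\beta)$ with $\beta\le1-s$, and let $h=|x-y|\le d(x)/2$. We use the first term of \eqref{Ptg} if $t\le h^2$, and the second one if $t\ge h^2$. In both cases
$$|P_tg(x)-P_tg(y)|\le Cd(x)^{-\beta}h^{\beta+s}t^{-s/2}.$$
Together with \eqref{Mt} and \eqref{repr}, this gives $|u(x)-u(y)|\le Cd(x)^s(h/d(x))^{\beta+s}$. As $f$ is locally Lipschitz, $(H_{\beta+s})$ follows. After finitely many steps we may take $\beta=1-s$, which yields $|\na u|\le Cd^{s-1}$ and $(H_1)$.

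\emph{Step 3: the pointwise equation.} On $\Om\cap\{d\ge\delta\}$, \eqref{Mt} and \eqref{Ptg} with $\beta=1$ give $|\pa_t\ell_t|\le C_\delta t^{-1/2}$ for $t\le2$. Hence $|\ell_{t+\tau}-\ell_t|\le C_\delta\tau^{(1+s)/2}t^{-s/2}$ for $t,\tau\le1$, and by \eqref{repr}
$$|P_\tau u-u|\le C_\delta\,\tau^{(1+s)/2}.$$
Since $(1+s)/2>s$, the integral in \eqref{pointwise} converges as claimed and defines a continuous function on $\widehat\Om$. Its product with $\phi\in\mathcal C_c^\infty(\Om)$ has integral $\E(u,\phi)$, so it equals $f(u)$.
\end{proof}

\subsection{Torsion functions and their flux}\label{ssec:torsion}

Let $A$ be a bounded, relatively open subset of $\bS$. Let $H^1_A$ be the closure in $H^1(\Si)$ of the Lipschitz functions with compact support in $A$. The torsion function $w_A\in H^1_A$ is defined by
$$\int\na w_A\cdot\na\phi=\int\phi\qquad\forall\phi\in H^1_A .$$
It is positive in $A\cap\Si$ and increases with $A$. For $A=\bS\cap B_R(0)$ it equals $(R^2-|x|^2)_+/(2n)$, so $w_A$ is always bounded. The argument of \eqref{kato}, applied to the Dirichlet integral, shows that
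\begin{equation}\label{flux}
\int\phi\,d\omega_A:=\int_A\phi-\int\na w_A\cdot\na\phi\qquad(\phi\text{ Lipschitz on }\bS)
\end{equation}
defines a nonnegative measure. It has mass $|A|$, and is supported on the boundary of $A$ relative to $\bS$.

The measure in Theorem \ref{thm:sign} is $\omega:=\omega_{\widehat\Om}$. It is supported on $\overline\Gamma\subset\Gamma\cup Z$. A compact set of finite $\mathcal H^{n-2}$ measure has zero capacity (see \cite[Section 4.7]{EG}; for $n=2$ the set is finite). So there are Lipschitz functions $\phi_j\ge\one_Z$ which tend to $0$ in $H^1(\R^n)$, and \eqref{flux} gives
\begin{equation}\label{omegaZ}
\omega(Z)=0 .
\end{equation}

\section{Shape derivative along the Hele-Shaw flow}\label{sec:shape}

Before proving Theorem \ref{thm:sign}, we derive its two consequences.

\begin{proof}[Proof of Theorem \ref{thm:serrin}]
By \eqref{over} and the boundedness of $u$, we have $u\le Cd^s$, so Proposition \ref{prop:reg} applies. If $u$ vanished at a point of $\widehat\Om$, the left-hand side of \eqref{pointwise} would be negative there, whereas $f(0)\ge0$. Hence $u>0$ on $\widehat\Om$, and \eqref{over} gives \eqref{twosided}. As $x\cdot N=0$ on $\pa\Si$, we have $\int_\Gamma x\cdot\nu\,d\sigma=n|\Om|=n\,\omega(\Gamma)$. Thus $\D(u)=0$.
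\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gnn}]
Here $n\,d\omega=R\,d\sigma=x\cdot\nu\,d\sigma$. So it is enough to check the hypotheses of Theorem \ref{thm:sign}; the center $x_0$ is then necessarily $0$.

Testing the equations with $(u-C\psi_R)_+$, where $C=\|f(u)\|_\infty$, we get $u\le C\psi_R\le C'd^s$. In particular $u\in\mathcal C^{0,s}(\bS)$. For the lower bound, take $\kappa\ge0$ with $f(u)\ge-\kappa u$, and a nonzero $\zeta\in\mathcal C^\infty_c(\Om\cap\{u>0\})$, $\zeta\ge0$. Let $b=\psi_R+M\zeta$. If $0\le\phi\in X_\Om$ vanishes on the support of $\zeta$, then
$$
\E(b,\phi)+\kappa\int b\phi=\int(1+\kappa\psi_R)\phi-M\iint\phi(x)\zeta(y)J(x,y)\,dx\,dy\le0
$$
for a large $M$ independent of $\phi$, because $J$ is bounded below on $\Om\times\Om$. Choose $\delta>0$ with $\delta b\le u$ on the support of $\zeta$. Testing with $\phi=(\delta b-u)_+$, we obtain $u\ge\delta\psi_R$.

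Finally, let $\xi\in\mathcal C_c^\infty(\Si)$. The function $\xi u$ belongs to $H^s(\R^n)$ and vanishes outside $B_R(0)$. By \eqref{local}, the product rule and the $\mathcal C^{0,s}$ regularity of $u$, its fractional laplacian in the sense of $\R^n$ is bounded in $B_R(0)$. For such a function, the quotient by $(R-|x|)^s$ is continuous up to the sphere \cite[Theorem 1.2]{RS1}. So $\pa_\nu^su$ exists on $\Gamma$.
\end{proof}

We turn to Theorem \ref{thm:sign}. For $\tau>0$ and bounded, relatively open sets $A,B\subset\bS$, define
\begin{equation}\label{defW}
W_\tau(A,B):=n\int P_\tau\one_B\,d\omega_A+n\int P_\tau\one_A\,d\omega_B+(2\tau\pa_\tau-n)\langle\one_A,P_\tau\one_B\rangle .
\end{equation}
Formally, this is the derivative of $\langle\one_A,P_\tau\one_B\rangle$ when each set moves by its own rescaled Hele-Shaw flow. The proof of the next statement is postponed to Section \ref{sec:heat}.

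\begin{proposition}\label{prop:pair}
One has $W_\tau(A,B)\ge0$. If $W_\tau(A,B)=0$ and $A,B$ are nonempty, then $A$ coincides, up to a null set, with a sector whose center depends only on $B$ and $\tau$.
\end{proposition}

In the rest of this section, $u$ is as in Theorem \ref{thm:sign}, and $k=\pa^s_\nu u$. This function is continuous on $\Gamma$ and lies between two positive constants. We set
$$A_t=\{x\in\bS:\ u(x)>t\},\qquad w_t=w_{A_t},\qquad\omega_t=\omega_{A_t},$$
so that $A_0=\widehat\Om$. Since $\|\na(w_t-w_{t'})\|_2^2=|\int w_t-\int w_{t'}|$, the map $t\mapsto w_t\in H^1(\Si)$ is continuous outside a countable set, which settles all questions of measurability. Every compact subset of $A_0$ lies in some $A_t$ with $t>0$. Hence $w_t\to w_0$ in $H^1(\Si)$, and
\begin{equation}\label{weak}
\omega_t\rightharpoonup\omega\quad\text{weakly as }t\to0 .
\end{equation}

\begin{proposition}\label{prop:formula}
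There is a constant $C_0>0$, depending only on $n$ and $s$, such that
\begin{equation}\label{formula}
\D(u)=C_0\int_0^\infty\!\!\int_0^\infty\!\!\int_0^\infty W_\tau(A_t,A_{t'})\,dt\,dt'\,\frac{d\tau}{\tau^{1+s}} .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
The two propositions give $\D(u)\ge0$. If $\D(u)=0$, there are $\tau>0$ and $t'<\max u$ such that $W_\tau(A_t,A_{t'})=0$ for a.e.\ $t$. Up to null sets, almost all nonempty $A_t$ are then sectors with the same center $x_0$. Since $u=\int_0^\infty\one_{A_t}dt$ is continuous, it is a nonincreasing function of $|x-x_0|$, and $\Om$ is a sector. Conversely, in this situation $k$ is constant, so $\D(u)=0$.
\end{proof}

It remains to prove Proposition \ref{prop:formula}. We proceed as follows:
\begin{enumerate}
\item We discard the levels below $\eps$, and write the truncated right-hand side of \eqref{formula} as the integral of a commutator.
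\item We compute this commutator near $\Gamma$, where $u$ looks like a half-space solution.
\item We show that the remaining regions, and in particular the junction $Z$, do not contribute as $\eps\to0$.
\end{enumerate}

\subsection{An integral formula for an approximation of $\D(u)$}

Fix once and for all a smooth convex function $\eta$ on $[0,\infty)$, with $\eta=0$ on $[0,1]$ and $\eta'=1$ on $[2,\infty)$. Let
$$\chi_\eps(t)=\eta'(t/\eps),\qquad u_\eps=\eps\,\eta(u/\eps)=\int_0^\infty\chi_\eps(t)\one_{A_t}\,dt .$$
The function $u_\eps$ is Lipschitz. We define
$$
I_\eps:=\frac{c_s}2\int_0^\infty\!\!\int_0^\infty\!\!\int_0^\infty W_\tau(A_t,A_{t'})\chi_\eps(t)\chi_\eps(t')\,dt\,dt'\,\frac{d\tau}{\tau^{1+s}} .
$$
As $W_\tau\ge0$ and $\chi_\eps\uparrow1$, it suffices by monotone convergence to show that $I_\eps\to\Lambda\D(u)$ for some $\Lambda=\Lambda(n,s)>0$.

Consider the finite signed measure
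$$\Xi:=n\int_0^\infty\omega_t\,dt+(x\cdot\na u)\,dx .$$
Let $h$ be continuous and zero near $0$, and let $H(t)=\int_0^th$. The measure $\omega_t$ has mass $|A_t|$ and lives on $\{u=t\}$. Using $x\cdot N=0$, we get
\begin{equation}\label{cancel}
\int h(u)\,d\Xi=n\int_\Si H(u)+\int_\Si x\cdot\na H(u)=0 .
\end{equation}
Next, $\Si$ is invariant under dilations, so that
$\langle u_\eps(\lambda\,\cdot),P_\tau[u_\eps(\lambda\,\cdot)]\rangle=\lambda^{-n}\langle u_\eps,P_{\lambda^2\tau}u_\eps\rangle$.
Differentiating at $\lambda=1$ gives
$$2\langle x\cdot\na u_\eps,P_\tau u_\eps\rangle=(2\tau\pa_\tau-n)\langle u_\eps,P_\tau u_\eps\rangle .$$
We integrate \eqref{defW} over the levels and use \eqref{cancel}:
\begin{equation}\label{levels}
\frac12\iint W_\tau(A_t,A_{t'})\chi_\eps(t)\chi_\eps(t')\,dt\,dt'=\int\chi_\eps(u)P_\tau u_\eps\,d\Xi=\int\chi_\eps(u)(P_\tau u_\eps-u_\eps)\,d\Xi .
\end{equation}
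Introduce the Taylor remainder $T(a,b)=\eta(b)-\eta(a)-\eta'(a)(b-a)\ge0$, and the commutator
$$
Q_\eps(x):=\eps\int_\Si T\Big(\frac{u(x)}\eps,\frac{u(y)}\eps\Big)J(x,y)\,dy .
$$
It is bounded on $\{u\ge\eps\}$, by Lemma \ref{lem:Q} below. By \eqref{pointwise}, on this set,
$$
c_s\int_0^\infty(P_\tau u_\eps-u_\eps)\frac{d\tau}{\tau^{1+s}}=Q_\eps-\chi_\eps(u)f(u),
$$
and the integral of the absolute value is bounded. We may thus integrate \eqref{levels} in $\tau$. The term containing $f$ disappears by \eqref{cancel}, and we are left with
\begin{equation}\label{Ieps}
I_\eps=\int\chi_\eps(u)\,Q_\eps\,d\Xi .
\end{equation}

\subsection{Asymptotic value of the commutator}

For $a\ge1$, let
$$q(a):=c_{n,s}\int_{\R^n}T\big(a,(a^{1/s}-y_1)_+^s\big)\frac{dy}{|y|^{n+2s}} .$$

\begin{lemma}\label{lem:Q}
i) The function $q$ is continuous and positive, with $q(a)\le Ca^{-2}$. Moreover $0\le Q_\eps\le C\eps u^{-2}$ on $\{u\ge\eps\}$, with $C$ independent of $\eps$.

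ii) If, along a sequence $\eps\to0$, $x_\eps\to\bar x\in\Gamma$ and $u(x_\eps)/\eps\to a$ with $u(x_\eps)\ge\eps$, then
$\eps Q_\eps(x_\eps)\to k(\bar x)^2q(a)$.
\end{lemma}

\begin{proof}
i) For $a\ge1$ and $b\ge0$ we have
$$T(a,b)\le C\min\big(|b/a-1|^2,|b/a-1|\big).$$
This is clear for $a\le4$. For $a\ge4$, $T(a,b)$ is bounded, and vanishes unless $b<2\le a/2$. Let $u(x)\ge\eps$ and $\rho=u(x)^{1/s}$. Since $u^{1/s}$ is Lipschitz and $|z^s-1|\le\min(|z-1|,|z-1|^s)$ for $z\ge0$, we obtain
\begin{equation}\label{dom}
T\Big(\frac{u(x)}\eps,\frac{u(y)}\eps\Big)\le C\min\Big(\frac{|x-y|^2}{\rho^2},\frac{|x-y|^s}{\rho^s}\Big).
\end{equation}
As $J\le C|x-y|^{-n-2s}$, this gives $Q_\eps(x)\le C\eps\rho^{-2s}$. The same domination gives the bound on $q$ and its continuity. The integrand of $q$ is nonnegative and not identically zero.

ii) Let $r=(\eps/k(\bar x))^{1/s}$. Near $\bar x$, the surface $\Gamma$ is $\mathcal C^1$ and $u=(k(\bar x)+o(1))\,d^s$ in $\Om$. Hence, for every $y\in\R^n$,
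$$\eps^{-1}u(x_\eps+ry)\to\big(a^{1/s}-y\cdot\nu(\bar x)\big)_+^s .$$
By \eqref{local}, $r^{n+2s}J(x_\eps,x_\eps+ry)\to c_{n,s}|y|^{-n-2s}$. By \eqref{dom} and dominated convergence, $\eps^{-1}r^{2s}Q_\eps(x_\eps)\to q(a)$, which is the claim.
\end{proof}

We set $\Psi(a)=\int_1^a\eta'q$ for $a\ge1$, $\Psi=0$ on $[0,1]$, and $\Lambda=\Psi(\infty)\in(0,\infty)$.

\subsection{Evaluation of remainder terms}

Let $Z_\delta$ be the closed $\delta$-neighborhood of $Z$. All errors will be measured by
$$\gamma_\eps:=\eps u^{-2}\one_{\{u\ge\eps\}}\Big(\int_0^\infty\omega_t\,dt+|\na u|\,dx\Big).$$

\begin{lemma}\label{lem:error}
One has $\gamma_\eps(\{u\ge M\eps\})\le C/M$ for $M\ge1$, and $\ \lim_{\delta\to0}\limsup_{\eps\to0}\gamma_\eps(Z_\delta)=0$.
\end{lemma}

\begin{proof}
The first part of $\gamma_\eps$ is $\int_1^\infty a^{-2}\omega_{a\eps}\,da$. It gives a mass at most $|\Om|/M$ to $\{u\ge M\eps\}$. By \eqref{weak}, the upper limit of the mass it gives to $Z_\delta$ is at most $\omega(Z_\delta)$, which tends to $0$ by \eqref{omegaZ}.

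By \eqref{twosided} and Proposition \ref{prop:reg}, the density of the second part is at most $C\eps d^{-1-s}$, and $d\ge c(M\eps)^{1/s}$ on $\{u\ge M\eps\}$. Since $\pa D$ is a compact $\mathcal C^1$ hypersurface, we have $|\Om\cap\{d<\rho\}|\le C\rho$, and
$$|Z_\delta\cap\{d<\rho\}|\le C\rho\,\mathcal H^{n-1}(\pa D\cap Z_{3\delta})\qquad\text{for }\rho\le\delta\le1 .$$
Summing over dyadic values of $d$, we find a mass at most $C/M$ on $\{u\ge M\eps\}$, and at most $C\mathcal H^{n-1}(\pa D\cap Z_{3\delta})+C_\delta\,\eps$ on $Z_\delta$. We conclude because $\mathcal H^{n-1}(Z)=0$.
\end{proof}

Fix $\delta>0$, and take $K\in\mathcal C_c(\R^n)$ with $0\le K\le\sup k^2$ and $K=k^2$ on the compact set $\Gamma\cap\{\dist(\cdot,Z)\ge\delta\}$. On $\{u\ge\eps\}$, write
$$Q_\eps=\eps^{-1}K\,q(u/\eps)+\eps u^{-2}e_\eps .$$
By Lemma \ref{lem:Q} i), $e_\eps$ is bounded independently of $\eps$ and $\delta$. By Lemma \ref{lem:Q} ii) and compactness, $e_\eps\to0$ uniformly on $\{\eps\le u\le M\eps\}\setminus Z_\delta$, for every $M$. So \eqref{Ieps} and Lemma \ref{lem:error} give
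\begin{equation}\label{split}
I_\eps=n\int_1^\infty\Psi'(a)\Big(\int K\,d\omega_{a\eps}\Big)da+\int_\Si K\,x\cdot\na\big[\Psi(u/\eps)\big]\,dx+R_{\eps,\delta},
\end{equation}
with $\lim_{\delta\to0}\limsup_{\eps\to0}|R_{\eps,\delta}|=0$.

By \eqref{weak}, the first term tends to $n\Lambda\int K\,d\omega$. If $K$ is smooth, the second one equals
$$-\int_\Si\Psi(u/\eps)\dv(Kx)\ \xrightarrow[\eps\to0]{}\ -\Lambda\int_\Om\dv(Kx)=-\Lambda\int_\Gamma K\,x\cdot\nu\,d\sigma .$$
The same limit holds for continuous $K$, because $\int|\na\Psi(u/\eps)|\le C\gamma_\eps(\bS)\le C$. We finally let $\delta\to0$ in \eqref{split} and use \eqref{omegaZ}. This gives $I_\eps\to\Lambda\D(u)$, and proves Proposition \ref{prop:formula} with $C_0=c_s/(2\Lambda)$. \qed

\section{Radial symmetry by the heat flow}\label{sec:heat}

This section contains the proof of Proposition \ref{prop:pair}. We fix $\tau>0$, and write
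$$P=P_\tau,\qquad\theta=\frac n{2\tau},\qquad[\phi,\psi]=\langle\phi,\Delta P\psi\rangle=[\psi,\phi].$$

\subsection{A Li--Yau inequality for two functions}

For $\mu\ge0$, the Li--Yau inequality reads $|\na P\mu|^2/P\mu\le\theta P\mu+\Delta P\mu$. We need a version with a second function and with a remainder.

\begin{lemma}\label{lem:bochner}
Let $\phi\in H^1(\Si)$ and $0\le\mu\in L^\infty(\Si)$ have bounded supports, with $\mu\not\equiv0$. Assume that $\na\phi=\mu b$, where $\mu|b|^2\in L^1(\Si)$. For $0<t\le\tau$, set
$$m_t=P_t\mu,\qquad G_t=P_t\phi+\frac t\tau\,m_t,\qquad Y_t=\frac{\na G_t}{m_t}.$$
Then, in $\Si$,
\begin{equation}\label{bochner}
P(\mu|b|^2)+\theta P\mu+\Delta P(\mu+2\phi)\ \ge\ m_\tau|Y_\tau|^2+\mathcal R,
\end{equation}
where
$$\mathcal R:=2\int_0^\tau P_{\tau-t}\Big(m_t\Big|DY_t+\frac I{2\tau}\Big|^2\Big)dt .$$
\end{lemma}

\begin{proof}
We first replace $\Si$ by a smooth bounded convex subdomain, with its own Neumann semigroup, and $\mu$ by $\mu+\delta$ in the definition of $m_t$. Then $m_t\ge\delta$ and $G_t$ are smooth up to the boundary for $t>0$, and satisfy the Neumann condition. Let $E_t=|\na G_t|^2/m_t$. Since $(\pa_t-\Delta)\na G_t=\na m_t/\tau$,
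\begin{align*}
(\pa_t-\Delta)E_t&=-2m_t|DY_t|^2+\frac2\tau Y_t\cdot\na m_t\\
&=-2m_t\Big|DY_t+\frac I{2\tau}\Big|^2+\frac2\tau\Delta G_t+\frac n{2\tau^2}m_t ,
\end{align*}
where we used $\Delta G_t=m_t\dv Y_t+Y_t\cdot\na m_t$. On the boundary,
$$\pa_NE_t=-\frac{2}{m_t}\,\mathrm{II}(\na G_t,\na G_t)\le0,$$
because the second fundamental form $\mathrm{II}$ is nonnegative. By Green's formula,
$$\frac d{dt}P_{\tau-t}E_t\le P_{\tau-t}(\pa_t-\Delta)E_t .$$
We integrate over $(0,\tau)$. On one hand,
$$\int_0^\tau P_{\tau-t}\Big(\frac2\tau\Delta G_t+\frac n{2\tau^2}m_t\Big)dt=2\Delta P\phi+\Delta m_\tau+\theta m_\tau .$$
On the other hand, as $t\to0$, we have $\na P_t\phi\to\na\phi$, $t\na m_t\to0$ and $m_t\to\mu+\delta$ in $L^2$. So $E_t$ converges in $L^1$ to $|\na\phi|^2/(\mu+\delta)\le\mu|b|^2$. This proves \eqref{bochner} in the subdomain, with an extra term $\theta\delta$ on the left. The passage to $\Si$ and to $\delta=0$ is carried out in the Appendix.
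\end{proof}

\subsection{Positivity of $W_\tau$}

We may assume that $A$ and $B$ are nonempty. Let $v=\theta w_A$. We split $\one_A$ by means of Poisson weights: for $j\ge0$, set
$$
\mu_j=e^{-v}\frac{v^j}{j!}\one_A,\qquad\phi_j=\sum_{i\ge j}\mu_i,\qquad\Phi_j=\sum_{i>j}\phi_i .
$$
Then $\phi_0=\one_A$ and $\Phi_0=\sum_ii\mu_i=v$. For $j\geq0$, $\phi_{j+1}$ and $\Phi_j$ are smooth functions of $v$ which vanish for $v=0$. So they belong to $H^1_A$, and termwise differentiation gives
$$\na\phi_{j+1}=\mu_j\na v,\qquad\na\Phi_j=\phi_j\na v .$$
The corresponding objects for $B$ carry a prime. Define
$$
S_j:=\theta\langle\phi_j,P\phi_j'\rangle+[\phi_j,\phi_j']+[\Phi_j,\phi_j']+[\phi_j,\Phi_j'] .
$$
By \eqref{flux}, $\int P\one_B\,d\omega_A=\langle\one_A,P\one_B\rangle+[w_A,\one_B]$. Hence \eqref{defW} becomes
$$W_\tau(A,B)=2\tau S_0 .$$
As $v$ and $v'$ are bounded, $S_j\to0$ when $j\to\infty$. We shall see that $S_j$ is nonincreasing.

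Fix $j$, and abbreviate $\mu=\mu_j$, $\phi=\phi_{j+1}$, $\Phi=\Phi_{j+1}$, and likewise with primes. Since $\phi_j=\phi+\mu$ and $\Phi_j=\Phi+\phi$, we find by expanding
\begin{equation}\label{expand}
\begin{aligned}
S_j-S_{j+1}={}&\big(\theta\langle\phi,P\mu'\rangle+[\Phi,\mu']\big)+\big(\theta\langle\mu,P\phi'\rangle+[\mu,\Phi']\big)\\
&+2[\phi,\phi'+\mu']+\theta\langle\mu,P\mu'\rangle+[\mu,\mu'+2\phi'] .
\end{aligned}
\end{equation}
The function $P\mu'$ is bounded and Lipschitz, so $\phi P\mu'\in H^1_A$. We use it as a test function in the equation of $v$. As $\int\phi\,\na v\cdot\na P\mu'=\int\na\Phi\cdot\na P\mu'=-[\Phi,\mu']$, we get
$$\theta\langle\phi,P\mu'\rangle+[\Phi,\mu']=\int\mu\,|\na v|^2P\mu' .$$
Exchanging $A$ and $B$, and using the symmetry of $P$,
$$\theta\langle\mu,P\phi'\rangle+[\mu,\Phi']=\int\mu\,P(\mu'|\na v'|^2).$$
Finally,
$$[\phi,\phi'+\mu']=-\int\mu\,\na v\cdot\na P(\phi'+\mu').$$
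Thus \eqref{expand} reads
$$
S_j-S_{j+1}=\int\mu\Big(|\na v|^2P\mu'-2\na v\cdot\na P(\phi'+\mu')+P(\mu'|\na v'|^2)+\theta P\mu'+\Delta P(\mu'+2\phi')\Big).
$$
We apply Lemma \ref{lem:bochner} to $\phi'$, $\mu'$ and $b=\na v'$, and denote the resulting objects by $Y^j_t$ and $\mathcal R^j$. They depend only on $B$, $\tau$ and $j$. Since $\na P(\phi'+\mu')=(P\mu')\,Y^j_\tau$, the integrand contains a perfect square. Summing over $j$, we conclude that
\begin{equation}\label{squares}
\frac{W_\tau(A,B)}{2\tau}\ \ge\ \sum_{j\ge0}\int_A\mu_j\Big(|\na v-Y^j_\tau|^2\,P\mu_j'+\mathcal R^j\Big)\ \ge\ 0 .
\end{equation}

\subsection{The case of equality}

Assume that $W_\tau(A,B)=0$. We only use the term $j=0$ of \eqref{squares}, for which $\mu_0>0$ on $A$.

First, $\mathcal R^0$ vanishes at some point of $\Si$. The heat kernel is positive, and $Y^0_t(x)$ is smooth on $(0,\tau]\times\Si$. Hence $DY_t^0=-I/(2\tau)$ on this whole set, and
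$$Y^0_\tau(x)=-\frac{x-x_0}{2\tau}\quad\text{in }\Si,$$
for a point $x_0\in\R^n$ which depends only on $B$ and $\tau$.

Next, we check that $x_0$ is a vertex. We have $\phi_1'+\mu_0'=\one_B$, so that $\na P\one_B=(P\mu_0')\,Y^0_\tau$. This vector field is locally Lipschitz on $\bS$. Since $P\one_B$ lies in the domain of the Neumann laplacian, for all $\zeta\in\mathcal C_c^\infty(\R^n)$,
$$0=\int_\Si\dv(\zeta\,\na P\one_B)=-\frac1{2\tau}\int_{\pa\Si}\zeta\,(P\mu_0')\,(x-x_0)\cdot N\,d\sigma .$$
As $P\mu_0'>0$ on $\bS$ and $x\cdot N=0$, we get $x_0\cdot N=0$ a.e.\ on $\pa\Si$. This means that $x_0\cdot\na\one_\Si=0$ in the sense of distributions, hence $\Si+x_0=\Si$.

Finally, \eqref{squares} gives $\na v=Y^0_\tau$ a.e.\ in $A$. Outside $A$, both $w_A$ and its gradient vanish a.e. Therefore
$$\na w_A=-\frac{x-x_0}n\,\one_A\quad\text{a.e.\ in }\Si .$$
The set $\Si$ is a cone with respect to $x_0$, and its intersections with the spheres centered at $x_0$ are connected, because $\Si$ is convex and $n\ge2$. So $w_A$ is a nonincreasing function of $|x-x_0|$. Up to a null set, $A=\{w_A>0\}$ is then a sector centered at $x_0$. This ends the proof of Proposition \ref{prop:pair}. \qed

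\section*{Appendix}

We justify here the limit used in Lemma \ref{lem:bochner}. Let $(\Si_i)$ be an increasing sequence of smooth bounded convex domains with union $\Si$, and let $P^i_t$ be their Neumann semigroups. We claim that, for $\psi\in L^1(\Si)$,
$$P^i_t(\psi|_{\Si_i})\to P_t\psi\quad\text{in }\mathcal C^\infty_{\rm loc}\big((0,\infty)\times\Si\big).$$
Assume first that $\psi\in L^1\cap L^2$. By the energy estimate, the functions $P^i_t\psi$ and their gradients, both extended by zero, are bounded in $L^\infty_tL^2_x$ and $L^2_tL^2_x$ respectively. Elements of $H^1(\Si)$ restrict to elements of $H^1(\Si_i)$. So every weak limit is a variational solution of the Neumann heat equation in $\Si$ with datum $\psi$, and equals $P_t\psi$ by uniqueness. The case $\psi\in L^1$ follows because all these semigroups are contractions of $L^1$. Interior parabolic estimates turn the convergence in distributions into smooth local convergence.

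For fixed $\delta>0$, we apply the claim to $\phi$, $\mu$ and $\mu|b|^2$. All the terms of \eqref{bochner} other than $\mathcal R$ converge pointwise in $\Si$. The nonnegative function $m_t|DY_t+I/(2\tau)|^2$ converges locally uniformly in $(0,\tau)\times\Si$. We multiply it by a cut-off $\zeta\in\mathcal C_c((0,\tau)\times\Si)$ with $0\le\zeta\le1$, which can only decrease $\mathcal R$, pass to the limit in $i$, and then let $\zeta\uparrow1$. This gives the inequality in $\Si$ with $\delta>0$. Since $P_t\mu>0$, Fatou's lemma allows us to let $\delta\to0$.

\end{document}
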